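\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Free Banach lattices and the approximation property]{On the free Banach lattice generated by a space without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Banach spaces $E$ and $F$ whose free Banach lattices are $(1+\eps)$-lattice isomorphic for every $\eps>0$, although $F$ has the metric approximation property and $E$ fails the approximation property. Both spaces can be taken uniformly convex and uniformly smooth. As a consequence, $FBL[E]$ can have the metric approximation property, and can even be projective, while $E$ fails the approximation property. In the opposite direction, we show that a uniformly convex space complemented in a Banach lattice, such as $L_p$, is determined by its free Banach lattice under isomorphisms of small distortion.
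\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that the free Banach lattice $FBL[E]$ does not detect the approximation property of $E$, even if it is known up to an arbitrarily small distortion. Call two Banach lattices \emph{almost lattice isometric} if for every $\eps>0$ there is a lattice isomorphism $U$ between them with $\norm{U}\norm{U^{-1}}\le 1+\eps$. For each $1\le r<4/3$ we find two quotients $E$ and $F$ of $\ell_r$ such that $F$ is an $\ell_r$-sum of finite dimensional spaces, $E$ fails the approximation property, and $FBL[E]$ and $FBL[F]$ are almost lattice isometric (Theorem \ref{main}). It follows that $FBL[E]$ has the metric approximation property (Theorem \ref{map}) and that, for $r=1$, it is projective (Theorem \ref{proj}). For $r>1$ both spaces are uniformly convex and uniformly smooth. We also prove that nothing of this kind can happen when one of the two spaces is uniformly convex and complemented in a Banach lattice (Theorem \ref{stable}).

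Free Banach lattices were introduced by B. de Pagter and A. Wickstead \cite{dPW15} over sets, and by A. Avil\'es, J. Rodr\'iguez and P. Tradacete \cite{ART18} over Banach spaces. Let $G$ be a real Banach space. For a finite family $(y_i)$ in $G^*$ and a positively homogeneous function $g:G^*\To\Real$, put
$$w(y_i)=\sup_{x\in B_G}\sum_i|y_i(x)|,\qquad \norm{g}=\sup\Big\{\sum_i|g(y_i)|: w(y_i)\le 1\Big\}.$$
Among the functions of finite norm, $FBL[G]$ is the closed sublattice generated by the evaluations $\delta_x(y)=y(x)$, $x\in G$. Its elements are weak$^*$-continuous on bounded sets, and $x\mapsto\delta_x$ is a linear isometry. Each operator from $G$ into a Banach lattice extends uniquely to a lattice homomorphism on $FBL[G]$ with the same norm.

\begin{defn}[\cite{dPW15}]
A Banach lattice $P$ is \emph{projective} if, for each $\eps>0$, every lattice homomorphism $T$ from $P$ into the quotient $X/J$ of a Banach lattice by a closed ideal lifts to a lattice homomorphism $P\To X$ of norm at most $(1+\eps)\norm{T}$.
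\end{defn}

The lattice $FBL[\ell_1]$ is projective \cite{dPW15}. A. Avil\'es, G. Mart\'inez-Cervantes and J. D. Rodr\'iguez Abell\'an proved that $c_0$ and $FBL[c_0]$ are not \cite{AMR21}, and then that $G$ has the Schur property whenever $FBL[G]$ is projective \cite{AMR20}. Projectivity of $FBL[G]$ means that operators from $G$ lift through lattice quotients \cite{JLTTT}. Our example shows that this lifting property does not force the approximation property.

Much of the theory follows the analogy with Lipschitz-free spaces (see \cite{AMRT}). G. Godefroy and N. Kalton \cite{GK} proved that a Banach space has the bounded approximation property if and only if its Lipschitz-free space does. T. Oikhberg \cite{Oik} showed that this property passes from $G$ to $FBL[G]$. By Theorem \ref{map}, the converse implication is false.

The extent to which $FBL[G]$ determines $G$ is studied by T. Oikhberg, M. Taylor, P. Tradacete and V. Troitsky in \cite{OTTT}. They prove that two spaces with smooth duals and lattice isometric free Banach lattices are isometric. Theorem \ref{main} shows that their theorem is completely unstable, and Theorem \ref{stable} gives a class of spaces where it is stable. By their theorem, ``almost'' cannot be deleted from Theorem \ref{main} when $r>1$. We do not settle the isometric problem for arbitrary Banach spaces, nor the case $r\ge 4/3$ of our construction.

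The chain of finite dimensional blocks and the trace argument used below are those of A. M. Davie \cite{Dav}. We make the links between consecutive blocks weak, and we take the blocks from Kashin splittings \cite{Kas}. The links can then be removed by a small nonlinear correction, but not by a linear one. Undoing a linear constraint by means of a nonlinear section is an idea of I. Aharoni and J. Lindenstrauss \cite{AL}.

\section{Almost isometry of $FBL[E]$ and $FBL[F]$}

Until the end of Section \ref{sec:proj} we fix $1\le r<4/3$. We let $q\in(4,\infty]$ be the conjugate exponent and $\alpha=1/4-1/q>0$. In this section we are going to define $E$ and $F$ and to compare their free Banach lattices. The isomorphisms will come from the following lemma.

\begin{lem}\label{perturb}
Let $\Gamma$ be a countable set, let $Z,Z'$ be weak$^*$-closed subspaces of $\ell_q(\Gamma)=\ell_r(\Gamma)^*$, and let $G=\ell_r(\Gamma)/Z_\perp$ and $G'=\ell_r(\Gamma)/Z'_\perp$. Let $\Psi:Z\To Z'$ be a bijection with the following properties:
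\begin{enumerate}
\item Each coordinate of $\Psi$ and of $\Psi^{-1}$ is given by a continuous positively homogeneous function of finitely many coordinates.
\item There are $a_\gamma\ge0$ with $\sum_\gamma a_\gamma\le\eta<1$ such that
$$\norm{\Psi(y)-y}_q\le\sum_{\gamma\in\Gamma} a_\gamma|y(\gamma)|\quad\text{for every }y\in Z.$$
\end{enumerate}
Then $Ug=g\circ\Psi$ is a lattice isomorphism from $FBL[G']$ onto $FBL[G]$, with $\norm{U}\le1+\eta$ and $\norm{U^{-1}}\le(1-\eta)^{-1}$.
\end{lem}

\begin{proof}
We have $G^*=Z$ and $G'^*=Z'$. In both spaces $w$ can be computed as a supremum over the unit ball of $\ell_r(\Gamma)$. For a finite family $(y_i)$ in $Z$,
$$\sum_i\norm{\Psi(y_i)-y_i}_q\le\sum_\gamma a_\gamma\sum_i|y_i(\gamma)|\le\eta\, w(y_i).$$
Hence $(1-\eta)w(y_i)\le w(\Psi(y_i))\le(1+\eta)w(y_i)$. So $U$ is a lattice isomorphism, with the stated bounds, between the lattices of all positively homogeneous functions of finite norm on $Z'$ and on $Z$.

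The coordinate functions generate $FBL[G']$ and $FBL[G]$ as Banach lattices. A continuous positively homogeneous function of $t_1,\dots,t_k$ can be approximated within $\eps\sum|t_j|$ by a lattice-linear expression, by the Stone--Weierstrass theorem (compare \cite[Lemma 3.1]{AMR21}). Thus (1) implies that $U$ maps the coordinate functions into $FBL[G]$ and that $U^{-1}$ maps them into $FBL[G']$.
\end{proof}

We write $|\cdot|_s$ for the $\ell_s$-norm on $\Real^N$ and $(e_i)$ for the unit vectors. We will use two classical facts.

\begin{itemize}
\item[a)] There is a constant $K\ge1$ such that a uniformly distributed subspace of $\Real^N$ of any given dimension at most $2N/3$ consists of vectors with $|y|_2\le KN^{-1/2}|y|_1$, with probability tending to $1$ as $N\to\infty$ (\cite{Kas}; see \cite[Chapter 6]{Pis}).
\item[b)] There is $c>0$ such that a $1$-Lipschitz function on the unit sphere of $\ell_2^N$ differs from its mean by more than $t$ with probability at most $2\exp(-cNt^2)$ (see \cite[Section 5.1]{Ver}).
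\end{itemize}

Put $N_n=3\cdot2^n$ and $\eps_n=2^{-n/4}$. If $O_n$ is an orthogonal matrix of order $N_n$, let $A_n$ consist of its first $2^n$ rows and $B_n$ of its last $2^{n+1}$ rows. Then
$$A_nA_n^T=I,\quad B_nB_n^T=I,\quad A_nB_n^T=0,\quad A_n^TA_n+B_n^TB_n=I.$$
Notice that $A_n$ and $B_{n-1}$ take values in the same space $\Real^{2^n}$.

\begin{lem}\label{matrices}
There are $n_0\geq 1$ with $(K+1)\eps_{n_0}\le1$ and orthogonal matrices $O_n$, $n\ge n_0$, such that:
\begin{enumerate}
\item $|y|_2\le KN_n^{-1/2}|y|_1$ for every $y\in\ker A_n\cup\ker B_n$.
\item All the entries of $I-3A_n^TA_n$, and of $A_n^TB_{n-1}$ if $n>n_0$, have modulus at most $n2^{-n/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
With $O_{n-1}$ fixed, choose $O_n$ at random according to the Haar measure. It is enough to see that (1) and (2) hold with probability tending to $1$, uniformly in $O_{n-1}$. For (1) this is fact a).

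For a fixed unit vector $x$, the vector $O_nx$ is uniformly distributed on the sphere. The quantities $1-3|A_nx|_2^2$ and $\langle A_nx,B_{n-1}e_j\rangle$ are $6$-Lipschitz functions of $O_nx$ with mean zero. By b), each of them has modulus greater than $n2^{-n/2}$ with probability at most $2\exp(-cn^2/12)$. Apply this to the first quantity with $x=e_i$ and $x=(e_i\pm e_j)/\sqrt2$, and to the second with $x=e_i$. There are at most $3N_n^2$ events to avoid, and (2) follows by polarization.
\end{proof}

We fix these matrices. The next lemma replaces the linear right inverse $A_n^T$ of $A_n$ by a nonlinear one whose values have only small coordinates. Such liftings are called Kashin representations in \cite{LV}.

\begin{lem}\label{section}
For each $n\ge n_0$ there is a continuous positively homogeneous map $\kappa_n:\Real^{2^n}\To\Real^{N_n}$ such that
$$A_n\kappa_n(v)=v\quad\text{and}\quad|\kappa_n(v)|_\infty\le 2KN_n^{-1/2}|v|_2.$$
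\end{lem}

\begin{proof}
For $u\in\Real^{2^n}$ we have $A_n^Tu\in\ker B_n$, so $|u|_2\le KN_n^{-1/2}|A_n^Tu|_1$. By duality, each Euclidean unit vector $v$ is the image under $A_n$ of a vector with supremum norm at most $KN_n^{-1/2}$. Take a simplicial polytope which has its vertices on the unit sphere and contains the ball of radius $1/2$. Choose such a preimage for each vertex, and extend linearly on the cone over each facet.
\end{proof}

From now on the elements of $\ell_q$ and $\ell_r$ are written as sequences $y=(y_n)_{n\ge n_0}$ of blocks $y_n\in\Real^{N_n}$. For $n_0\le m\le\infty$, let $Z_m$ be the set of $y\in\ell_q$ which satisfy
\begin{equation}\label{links}
A_ny_n=\begin{cases}\eps_{n-1}B_{n-1}y_{n-1}&\text{if }n_0<n\le m,\\ 0&\text{if }n=n_0\text{ or }n>m.\end{cases}
\end{equation}
This is a weak$^*$-closed subspace, so it is the dual of $E_m=\ell_r/(Z_m)_\perp$. When $m<\infty$, no equation links a block beyond the $m$-th with any other block. Thus $E_m$ is isometric to an $\ell_r$-sum of finite dimensional spaces.

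Let $F$ be the $\ell_r$-sum of the spaces $E_m$ with $m<\infty$, each one repeated countably infinitely many times, and let
$$E=E_\infty\oplus_rF.$$
Both $E$ and $F$ are quotients of $\ell_r$. Moreover, $F$ is an $\ell_r$-sum of finite dimensional spaces, and it is isometric to $E_m\oplus_rF$ for every finite $m$.

\begin{lem}\label{estimate}
For each $n>n_0$ there are numbers $a_{n,\gamma}\ge0$, indexed by the coordinates $\gamma$ of the blocks before the $n$-th, such that $\sum_\gamma a_{n,\gamma}\le 8K^22^{-\alpha n}$ and
$$|\kappa_n(A_ny_n)|_q\le\sum_\gamma a_{n,\gamma}|y(\gamma)|$$
for every sequence $y$, bounded or not, which satisfies \eqref{links} with $m=\infty$.
\end{lem}

\begin{proof}
For $j>n_0$ let $h=A_j^TA_jy_j$. Then $y_j-h\in\ker A_j$ and $|h|_2=|A_jy_j|_2\le\eps_{j-1}|y_{j-1}|_2$. By Lemma \ref{matrices},
\begin{align*}
|y_j|_2&\le KN_j^{-1/2}|y_j-h|_1+|h|_2\le KN_j^{-1/2}|y_j|_1+(K+1)|h|_2\\
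&\le KN_j^{-1/2}|y_j|_1+|y_{j-1}|_2.
\end{align*}
Since $y_{n_0}\in\ker A_{n_0}$, induction gives $|y_{n-1}|_2\le K\sum_{j<n}N_j^{-1/2}|y_j|_1$. By Lemma \ref{section},
\begin{align*}
|\kappa_n(A_ny_n)|_q&\le 2KN_n^{1/q-1/2}\eps_{n-1}|y_{n-1}|_2\\
&\le 2K^2N_n^{1/q-1/2}\eps_{n-1}\sum_{j<n}N_j^{-1/2}|y_j|_1.
\end{align*}
The last expression has the required form. As $\sum_{j<n}N_j^{1/2}\le\frac52N_n^{1/2}$, its coefficients add up to at most $5K^2N_n^{1/q}\eps_{n-1}\le8K^22^{-\alpha n}$.
\end{proof}

\begin{thm}\label{almost}
$FBL[E]$ and $FBL[F]$ are almost lattice isometric.
\end{thm}

\begin{proof}
Put $\eta_m=8K^2\sum_{n>m}2^{-\alpha n}$ and take a finite $m$ with $\eta_m<1$. For $y\in Z_\infty$ define
$$\Psi(y)_n=\begin{cases}y_n&\text{if }n\le m,\\ y_n-\kappa_n(A_ny_n)&\text{if }n>m.\end{cases}$$
By Lemma \ref{estimate}, $\Psi$ satisfies the inequality in Lemma \ref{perturb}(2) with $\eta=\eta_m$. In particular $\Psi(y)\in\ell_q$. Since $A_n\Psi(y)_n=0$ for $n>m$, we have $\Psi(y)\in Z_m$.

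Let us see that $\Psi:Z_\infty\To Z_m$ is bijective. If $z\in Z_m$, a preimage $y$ of $z$ must satisfy
\begin{equation}\label{recursion}
y_n=z_n\quad(n\le m),\qquad y_n=z_n+\kappa_n(\eps_{n-1}B_{n-1}y_{n-1})\quad(n>m).
\end{equation}
These formulas define a unique sequence $y$. It satisfies \eqref{links} with $m=\infty$, and $y_n-z_n=\kappa_n(A_ny_n)$ for $n>m$. If $M_n=\max_{j\le n}|y_j|_\infty$, Lemma \ref{estimate} gives $M_n\le\norm{z}_q+\eta_mM_n$. Hence $y$ is bounded, and the same lemma gives $\sum_n|y_n-z_n|_q<\infty$. Thus $y\in Z_\infty$ and $\Psi(y)=z$. The definition of $\Psi$ and \eqref{recursion} show that condition (1) of Lemma \ref{perturb} also holds.

Apply Lemma \ref{perturb} to $\Psi\oplus id:Z_\infty\oplus_qF^*\To Z_m\oplus_qF^*$. We get a lattice isomorphism $U:FBL[E_m\oplus_rF]\To FBL[E]$ with
$$\norm{U}\norm{U^{-1}}\le\frac{1+\eta_m}{1-\eta_m}.$$
Its domain is lattice isometric to $FBL[F]$, and $\eta_m\to0$.
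\end{proof}

\section{Failure of the approximation property in $E$}

This section is devoted to showing that the links, weak as they are, still support Davie's argument. We use Grothendieck's criterion \cite[Theorem 1.e.4]{LT}. A Banach space $G$ fails the approximation property if there are $x_k\in G$ and $z_k\in G^*$ with $\sum\norm{x_k}\norm{z_k}<\infty$ such that the functional $T\mapsto\sum z_k(Tx_k)$ vanishes on rank one operators but not on the identity.

\begin{lem}\label{noap}
$E_\infty$ fails the approximation property.
\end{lem}

\begin{proof}
Let $P_n:Z_\infty\To\Real^{N_n}$ be the restriction to the $n$-th block. For $v\in\Real^{2^{n+1}}$, let $J_nv$ be the sequence with $n$-th block $B_n^Tv$, with $(n+1)$-th block $\eps_nA_{n+1}^Tv$, and with all the other blocks zero. The orthogonality relations show that $J_nv\in Z_\infty$. For an operator $T$ on $E_\infty$, define
$$\beta_n(T)=2^{-(n+1)}\tr(B_nP_nT^*J_n).$$
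Then $\beta_n(id)=1$. If $T=z(\cdot)x$ has rank one, then $\beta_n(T)=2^{-(n+1)}(J_nB_nz_n)(x)$. Since
$$\norm{J_nB_nz_n}_q\le\sqrt2\,|z_n|_2\le\sqrt{2N_n}\norm{z}_q,$$
we get $\beta_n(T)\to0$.

Let $n>n_0$. On $Z_\infty$ we have $B_{n-1}P_{n-1}=\eps_{n-1}^{-1}A_nP_n$. Therefore
$$\beta_n(T)-\beta_{n-1}(T)=\tr(P_nT^*S_n)=\sum_{i=1}^{N_n}(S_ne_i)(Tx_{n,i}),$$
where $x_{n,i}\in B_{E_\infty}$ is the class of the $i$-th unit vector of the $n$-th block and
$$S_n=2^{-(n+1)}J_nB_n-2^{-n}\eps_{n-1}^{-1}J_{n-1}A_n:\Real^{N_n}\To Z_\infty.$$
The operator $S_n$ has components only in the blocks $n-1$, $n$ and $n+1$. They are, respectively,
$$-2^{-n}\eps_{n-1}^{-1}B_{n-1}^TA_n,\qquad 2^{-(n+1)}(I-3A_n^TA_n),\qquad 2^{-(n+1)}\eps_nA_{n+1}^TB_n.$$
By Lemma \ref{matrices}, all their entries have modulus at most $n2^{-5n/4}$. The three blocks have fewer than $2^{n+4}$ coordinates in all, so
$$\sum_{i=1}^{N_n}\norm{S_ne_i}_q\le N_n\,2^{(n+4)/q}\,n2^{-5n/4}\le6n2^{-\alpha n}.$$
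This is summable in $n$. Thus $\lim_n\beta_n=\beta_{n_0}+\sum_{n>n_0}(\beta_n-\beta_{n-1})$ is a functional as in Grothendieck's criterion.
\end{proof}

Since $E_\infty$ is complemented in $E$, we have proved our main result:

\begin{thm}\label{main}
For every $1\le r<4/3$ there are two quotients $E$ and $F$ of $\ell_r$ such that:
\begin{enumerate}
\item $F$ is an $\ell_r$-sum of finite dimensional spaces;
\item $E$ fails the approximation property;
\item $FBL[E]$ and $FBL[F]$ are almost lattice isometric.
\end{enumerate}
In particular, two uniformly convex and uniformly smooth spaces with almost lattice isometric free Banach lattices need not be isomorphic.
\end{thm}

\section{Approximation property and projectivity of $FBL[E]$}\label{sec:proj}

We are now going to transfer two properties from $FBL[F]$ to $FBL[E]$. The following lemma is a form of the description of the unit ball given in \cite{Oik}. It will also be used in the last section.

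\begin{lem}\label{domination}
Let $G$ be a Banach space and $g\in FBL[G]$ with $\norm{g}<\lambda$. Then there are $x_k\in B_G$ and $a_k\ge0$ with $\sum_ka_k=1$ such that $|g|\le\lambda\sum_ka_k|\delta_{x_k}|$.
\end{lem}

\begin{proof}
On the vector lattice $V$ generated by the evaluations, let $\nu(g)$ be the infimum of $\sum\norm{x_k}$ over all finite families with $|g|\le\sum|\delta_{x_k}|$. This is a lattice seminorm with $\nu(\delta_x)\le\norm{x}$. The universal property, applied to the completion of $V/\ker\nu$, gives $\nu\le\norm{\cdot}$ on $V$. Write an arbitrary $g$ as a series of elements of $V$ whose norms add up to less than $\lambda$. We get $|g|\le\sum|\delta_{x_k}|$ with $\sum\norm{x_k}<\lambda$. It remains to normalize and to assign the unused weight to the vector $0$.
\end{proof}

\begin{thm}\label{map}
$FBL[E]$ has the metric approximation property, although $E$ fails the approximation property.
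\end{thm}

\begin{proof}
The metric approximation property is preserved by almost isometry, so it is enough to consider $FBL[F]$. This case is covered by \cite{Oik}, and we recall the argument.

The projections of $F$ onto its finite partial sums $G_n$ induce contractive lattice homomorphisms on $FBL[F]$. They converge pointwise to the identity and factor contractively through $FBL[G_n]$. So we may consider $FBL[G]$ with $G$ finite dimensional, which is $C(S_{G^*})$ under an equivalent norm. Partitions of unity give positive finite rank operators $R_k$ which converge to the identity uniformly on compact sets. By Lemma \ref{domination},
$$\norm{R_k}\le\sup_{x\in B_G}\big\Vert R_k|\delta_x|\big\Vert,$$
and the right-hand side tends to $1$.
\end{proof}

\begin{lem}\label{lifting}
Let $G$ be finite dimensional, $J$ a closed ideal of a Banach lattice $X$, and $T:G\To X/J$ a contraction. For every $\eps>0$, $T$ has a linear lifting $G\To X$ of norm at most $(1+\eps)(1+2\eps)$.
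\end{lem}

\begin{proof}
Let $S$ be any linear lifting. Choose $x_1,\dots,x_k\in B_G$ whose absolutely convex hull contains $(1+\eps)^{-1}B_G$, and $j_i\in J$ with $\norm{Sx_i-j_i}\le1+\eps$. Put $e=\sum|Sx_i|$, which we may assume to be nonzero. By Kakutani's theorem, the ideal generated by $e$ is a space $C(\Omega)$ with $e=\mathbf 1$. It contains $S(G)$ and the elements $u_i=|j_i|\wedge e$ of $J$.

Take $M\ge\norm{e}/\eps$, put $u=e\wedge M\sum u_i\in J$, and define $\tilde Sx=(\mathbf 1-u)\cdot Sx$, where the product is that of $C(\Omega)$. Since $|Sx-\tilde Sx|$ is at most a multiple of $u$, the operator $\tilde S$ lifts $T$. The function $\tilde Sx_i$ vanishes wherever $u_i\ge1/M$. Hence
$$|\tilde Sx_i|\le(|Sx_i|-u_i)^++e/M\le|Sx_i-j_i|+e/M,$$
and $\Vert\tilde Sx_i\Vert\le1+2\eps$ for every $i$.
\end{proof}

\begin{thm}\label{proj}
There is a quotient $E$ of $\ell_1$ without the approximation property such that $FBL[E]$ is projective.
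\end{thm}

\begin{proof}
Take $r=1$, so that $F$ is an $\ell_1$-sum of finite dimensional spaces. Let $T:FBL[F]\To X/J$ be a lattice homomorphism. Applying Lemma \ref{lifting} to each summand, we lift $x\mapsto T\delta_x$ to an operator $F\To X$ of norm at most $(1+\eps)\norm{T}$. Its extension to $FBL[F]$ has the same norm, and it lifts $T$ by uniqueness of extensions. Thus $FBL[F]$ is projective. Projectivity passes to almost lattice isometric lattices, so Theorem \ref{main} finishes the proof.
\end{proof}

\section{Stability of uniformly convex Banach lattices}

In this section we are going to prove a positive counterpart of Theorem \ref{main}. Let $X$ be a uniformly convex Banach space, $G$ any Banach space, and $U:FBL[G]\To FBL[X]$ a lattice isomorphism with $\norm{U}<\lambda$ and $\norm{U^{-1}}<\lambda$. We write $o(1)$ for quantities which tend to $0$ as $\lambda\to1$, at a rate depending only on the modulus of convexity $\mu$ of $X$.

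For $y\in X^*$, let $\Phi(y)\in G^*$ be the functional $z\mapsto(U\delta_z)(y)$. Two lattice homomorphisms which agree on the generators are equal, so $Ug=g\circ\Phi$ for every $g$. The same construction for $U^{-1}$ gives the inverse of $\Phi$. Both $\Phi$ and $\Phi^{-1}$ increase norms by a factor of at most $\lambda$.

\begin{lem}\label{moduli}
Let $x\in S_X$ and $x^*\in S_{X^*}$ with $x^*(x)=1$. There is $z\in B_G$ such that $f=U\delta_z$ satisfies
$$\big\Vert\,|f|-|\delta_x|\,\big\Vert=o(1)\quad\text{and}\quad f(x^*)\ge1-o(1).$$
\end{lem}

\begin{proof}
Apply Lemma \ref{domination} first to $U^{-1}\delta_x$ and then to each of the resulting functions $f_k=U\delta_{z_k}$. We get $z_k\in B_G$, $x_{kl}\in B_X$ and probability vectors $(a_k)_k$, $(b_{kl})_l$ with
$$|\delta_x|\le\lambda\sum_ka_k|f_k|,\qquad|f_k|\le\lambda\sum_lb_{kl}|\delta_{x_{kl}}|.$$
Changing signs, we may assume that $x^*(x_{kl})\ge0$ and $f_k(x^*)\ge0$. Evaluation at $x^*$ gives $\sum_{k,l}a_kb_{kl}(1-x^*(x_{kl}))\le1-\lambda^{-2}$. For $x'\in B_X$ and $0<t<2$, uniform convexity gives
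$$\norm{x'-x}\le t+\frac{1-x^*(x')}{\mu(t)}.$$
Hence $\sum_{k,l}a_kb_{kl}\norm{x_{kl}-x}=o(1)$. It follows that $|f_k|\le|\delta_x|+h_k$, with $h_k\ge0$ and $\sum_ka_k\norm{h_k}=o(1)$. Using the identity $|s|=2s^+-s$, we get
$$\sum_ka_k\big||f_k|-|\delta_x|\big|\le2\sum_ka_kh_k+(1-\lambda^{-1})|\delta_x|.$$
Applying $U^{-1}$, we see that the functions
$$\rho=U^{-1}|\delta_x|\quad\text{and}\quad H=\sum_ka_k\big||\delta_{z_k}|-\rho\big|$$
satisfy $\norm{\rho}\le\lambda$ and $\norm{H}=o(1)$.

Put $z=\sum_ka_kz_k$ and $v_0=\Phi(x^*)$. Then $\rho(v_0)=1$ and $v_0(z_k)\ge0$, so
$$\sum_ka_k|v_0(z_k)-1|=H(v_0)=o(1).$$
In particular $f(x^*)=v_0(z)\ge1-o(1)$.

For $v\in G^*$ put $v'=v+\rho(v)v_0$ and $c=\rho(v')-\rho(v)$. For real numbers $t,u$ and $s\ge0$ we have
$$\big||t+su|-(t+s)\big|\le s|u-1|+2\big||t|-s\big|.$$
Take $t=v(z_k)$, $u=v_0(z_k)$ and $s=\rho(v)$, so that $t+su=v'(z_k)$. Averaging over $k$ gives
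$$\sum_ka_k|v(z_k)-c|\le\Delta(v):=H(v')+\rho(v)H(v_0)+2H(v).$$
Therefore $|v(z)-c|\le\Delta(v)$ and $\big||c|-\rho(v)\big|\le\Delta(v)+H(v)$, and so
$$\big||v(z)|-\rho(v)\big|\le2\Delta(v)+H(v).$$
If $w(v_i)\le1$, then $\sum\rho(v_i)\le\lambda$ and $w(v_i')\le1+\lambda^2$. Summing the last inequality over such a family, we get $\Vert\,|\delta_z|-\rho\,\Vert=o(1)$. Finally, apply $U$.
\end{proof}

\begin{lem}\label{gap}
There is $\eta=o(1)$ such that:
\begin{enumerate}
\item For every $x\in B_X$ there is $z\in B_G$ with $\norm{U\delta_z-\delta_x}\le\eta$.
\item For every $z\in B_G$ there is $x\in X$ with $\norm{U\delta_z-\delta_x}\le(\lambda+\lambda^3)\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
To prove (1) we may assume that $\norm{x}=1$ and that $\lambda$ is close to $1$. Take $x^*$, $z$ and $f$ as in Lemma \ref{moduli}, and put $D=\big||f|-|\delta_x|\big|$. Call $y\in X^*$ \emph{bad} if $f$ vanishes at some point $\tilde y$ of the segment from $y$ to $y(x)x^*$. In that case $\tilde y(x)=y(x)$, so $D(\tilde y)=|y(x)|$. If $(y_i)$ is a finite family of bad points, then $w(\tilde y_i)\le2w(y_i)$, and hence
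\begin{equation}\label{bad}
\sum_i|y_i(x)|\le2\norm{D}w(y_i).
\end{equation}
If $y$ is not bad, then $y(x)\ne0$, and by continuity $f(y)$ has the sign of $f(x^*)$ when $y(x)>0$ and the sign of $f(-x^*)$ when $y(x)<0$.

We know that $f(x^*)>0$. The point $y=\Phi^{-1}(-\Phi(x^*))$ has norm at most $\lambda^2$ and satisfies $f(y)=-f(x^*)$. Thus $|y(x)|\ge1-o(1)$, and $y$ is not bad by \eqref{bad}. This forces $f(-x^*)<0$. Consequently $|f(y)-y(x)|=D(y)$ at every point which is not bad, while $|f(y)-y(x)|\le D(y)+2|y(x)|$ at every point. By \eqref{bad}, $\norm{f-\delta_x}\le5\norm{D}=o(1)$.

Let us prove (2). By Lemma \ref{domination}, $|U\delta_z|\le\lambda\sum_lb_l|\delta_{x_l}|$ with $x_l\in B_X$ and $(b_l)$ a probability vector. Let $z_l$ be associated with $x_l$ by (1). Applying $U^{-1}$ and evaluating, we obtain
$$|v(z)|\le\lambda\sum_lb_l|v(z_l)|+\lambda^2\eta\norm{v}\quad\text{for every }v\in G^*.$$
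The set $\{\lambda\sum_l\theta_lb_lz_l:|\theta_l|\le1\}$ is compact and convex. By the Hahn--Banach theorem, it has a point within $\lambda^2\eta$ of $z$. With the corresponding $\theta_l$, the vector $x=\lambda\sum_l\theta_lb_lx_l$ is as required.
\end{proof}

So far we know that $U$ carries the canonical copy of $G$ close to that of $X$. Theorem \ref{main} shows that this alone does not produce a linear isomorphism. It does when $X$ is complemented in a Banach lattice:

\begin{thm}\label{stable}
Let $X$ be a uniformly convex Banach space which is complemented in a Banach lattice, for instance $\ell_p$ or $L_p$ with $1<p<\infty$. For every $\theta>0$ there is $\eps>0$ with the following property. If $G$ is a Banach space and $U:FBL[G]\To FBL[X]$ is a lattice isomorphism with $\norm{U}\norm{U^{-1}}<1+\eps$, then there is a linear isomorphism $T:G\To X$ with $\norm{T}\norm{T^{-1}}<1+\theta$.
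\end{thm}

\begin{proof}
After scaling $U$, we are in the setting of this section with $\lambda=\sqrt{1+\eps}$. Extend the inclusion of $X$ into the Banach lattice to $FBL[X]$, and compose with the projection onto $X$. This gives an operator $R:FBL[X]\To X$, independent of $G$ and $U$, with $R\delta_x=x$ for every $x\in X$. Define $Tz=RU\delta_z$, and notice that $Tz-x=R(U\delta_z-\delta_x)$ for all $z$ and $x$.

If $\norm{z}=1$, Lemma \ref{gap}(2) gives
$$\norm{U\delta_z-\delta_{Tz}}\le(1+\norm{R})(\lambda+\lambda^3)\eta.$$
As $\lambda^{-1}\le\norm{U\delta_z}\le\lambda$, it follows that $\norm{Tz}$ tends to $1$ as $\eps\to0$, uniformly in $G$, $U$ and $z\in S_G$. In particular $T$ has closed range when $\eps$ is small. By Lemma \ref{gap}(1), every point of $B_X$ lies within $\norm{R}\eta$ of this range. Hence $T$ is onto as soon as $\norm{R}\eta<1$.
\end{proof}

Taking $X=F$ and $G=E$ in Theorem \ref{main}, with $r>1$, we conclude that the complementation hypothesis cannot be removed from Theorem \ref{stable}, even if $X$ is also uniformly smooth and has a monotone finite dimensional decomposition.

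\end{document}
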